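\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\VRep}{VRep}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{center}
{\large\bf A short determinantal computation of the equivariant\\
inverse Kazhdan-Lusztig polynomials of uniform matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Xie and Yang showed that each nonzero coefficient of the equivariant
inverse Kazhdan-Lusztig polynomial of a uniform matroid is an explicit
irreducible representation of the symmetric group. We give a short proof of
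their formula. When the defining recursion is written in elementary and
complete symmetric functions, each coefficient appears, term by term, as the
first-row expansion of a Jacobi-Trudi determinant. No terms have to be
cancelled, and Boolean matroids need no separate argument. As an application,
we recover the two known formulas for the equivariant Kazhdan-Lusztig
polynomials of uniform matroids without the Littlewood-Richardson rule.

\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05E05, 20C30

\section{Introduction}

The Kazhdan-Lusztig polynomial of a matroid was introduced by Elias, Proudfoot
and Wakefield \cite{EPW}. Gedeon, Proudfoot and Young \cite{GPY} refined it to
take account of a group of symmetries, and determined the refinement for
uniform matroids. Gao and Xie \cite{GX} defined the inverse Kazhdan-Lusztig
polynomial and evaluated it on uniform matroids, and Proudfoot \cite{Pro}
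defined its equivariant version. Gao, Xie and Yang \cite{GXY} then found a
closed formula for the equivariant inverse Kazhdan-Lusztig polynomials of
uniform matroids. The purpose of this paper is to give a simpler proof of that
formula, which is Theorem \ref{thm-Q} below.

We begin with the definitions. Let a finite group $W$ act on a loopless matroid
$M$, and let $\VRep(W)$ be the ring of virtual complex representations of $W$.
For $F$ in the lattice of flats $L(M)$, write $M_F$ for the restriction to $F$,
$M^F$ for the contraction by $F$, and $W_F$ for the stabilizer of $F$. If
$OS^W_{M,k}$ denotes the $k$-th graded piece of the Orlik-Solomon algebra, then
the equivariant characteristic polynomial is
\[
H_M^W(t)=\sum_{k=0}^{\rk M}(-1)^k\,t^{\rk M-k}\,OS^W_{M,k}.
\]
The equivariant inverse Kazhdan-Lusztig polynomial $Q_M^W(t)\in\VRep(W)[t]$ is
the trivial representation when $\rk M=0$. When $\rk M>0$, it is determined by
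the bound $\deg Q_M^W(t)<\frac12\rk M$ and the recursion
\begin{equation}\label{eq-defQ}
(-1)^{\rk M}Q_M^W(t)=\sum_{[F]\in L(M)/W}\Ind_{W_F}^W
\Big((-t)^{\rk F}\,Q_{M_F}^{W_F}(t^{-1})\otimes H_{M^F}^{W_F}(t)\Big).
\end{equation}
The equivariant Kazhdan-Lusztig polynomial $P_M^W(t)$, which we need only for
the application, is also the trivial representation in rank $0$, and in
positive rank it satisfies
\begin{equation}\label{eq-PQ}
\sum_{[F]\in L(M)/W}(-1)^{\rk F}\Ind_{W_F}^W
\Big(P_{M_F}^{W_F}(t)\otimes Q_{M^F}^{W_F}(t)\Big)=0.
\end{equation}
All three polynomials commute with pullback along group homomorphisms. These
foundations can be found in \cite[Sections 3 and 4]{Pro}.

Like \cite{GX} and \cite{GXY}, we apply the defining recursion to a uniform
matroid and read off the coefficients below half the rank. The difference lies
in how they are evaluated. The proof in \cite{GXY} first settles Boolean
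matroids by a plethystic induction. It then expands $H_M^W(t)$ in hook Schur
functions, derives from the Pieri rule an identity for differences of products
of hooks, and uses it to telescope an alternating sum. We instead expand
$H_M^W(t)$ in the products $e_kh_l$. The sum produced by \eqref{eq-defQ} is
then already the expansion of a determinant for the answer, so none of those
steps is needed.

The closest later work we know is that of Gao, Li and Xie
\cite[Section 3.1]{GLX}, who take Theorem \ref{thm-Q} as input to compute
equivariant inverse $Z$-polynomials. Their calculation could be reversed to
prove the theorem. That route would use the palindromicity of the inverse
$Z$-polynomial, the equivariant M\"obius invariant, and Pieri expansions for
the Boolean and non-Boolean cases. Our proof uses none of these.

The paper has two further sections. Section \ref{sec-sym} fixes notation for
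symmetric functions and proves two identities, one for the main theorem and one
for the application. Section \ref{sec-uniform} proves the main theorem and then
deduces the formulas of \cite{GPY} and \cite{GXY} for the equivariant
Kazhdan-Lusztig polynomials.

\section{Symmetric functions}\label{sec-sym}

Our notation follows Macdonald \cite[Chapter I]{Mac}. Thus $e_k$, $h_k$ and
$s_{\lambda/\mu}$ are the elementary, complete and skew Schur functions, with
$e_0=h_0=1$ and $e_k=h_k=0$ for $k<0$, and $\lambda'$ is the conjugate of the
partition $\lambda$.

\subsection{The Frobenius characteristic map}

The map $\ch$ identifies $\VRep(S_n)$ with the group of homogeneous symmetric
functions of degree $n$ \cite[Section I.7]{Mac}. It sends the Specht module
$V_\lambda$ to $s_\lambda$ and the skew Specht module $V_{\lambda/\mu}$ to
$s_{\lambda/\mu}$. In particular, the trivial and sign representations
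correspond to $h_n$ and $e_n$. It also turns induction into multiplication:
\begin{equation}\label{eq-ind}
\ch\Ind_{S_a\times S_b}^{S_{a+b}}(V\boxtimes V')=\ch V\cdot\ch V'.
\end{equation}
We apply $\ch$ to polynomials in $t$ coefficientwise.

\subsection{The Jacobi-Trudi identities}

For partitions $\mu\subseteq\lambda$, the Jacobi-Trudi identities
\cite[I, (5.4) and (5.5)]{Mac} state that
\begin{equation}\label{eq-JT}
s_{\lambda/\mu}=\det\big(h_{\lambda_p-\mu_q-p+q}\big)
=\det\big(e_{\lambda'_p-\mu'_q-p+q}\big),
\end{equation}
where the orders of the two determinants are at least the numbers of parts of
$\lambda$ and $\lambda'$, respectively. The following consequence is a case of
Bernstein's formula for adding a first row to a Schur function
\cite[I.5, Example 29]{Mac}. We prove it directly.

\begin{lem}\label{lem-det}
For $m\ge0$ and $0\le j<d/2$, we have
\[
\sum_{r\ge0}(-1)^r\,h_{m+1+r}\,\big(e_j\,e_{d-j-1-r}-e_{d-j}\,e_{j-1-r}\big)
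=s_{(m+1,2^j,1^{d-2j-1})},
\]
where the right-hand side is read as $0$ if $m=0<j$.
\end{lem}

\begin{proof}
Let $\lambda=(2^j,1^{d-2j-1})$ and $\ell=d-j-1$, so that $\lambda'=(\ell,j)$.
Put $\lambda_0=m+1$. The right-hand side equals
$\det(h_{\lambda_p-p+q})_{0\le p,q\le\ell}$: if $m=0<j$, the first two rows
coincide, and otherwise this is \eqref{eq-JT}. Expand along row $0$, whose
entry in column $r$ is $h_{m+1+r}$. Deleting this row and column leaves the
matrix $(h_{\lambda_p-\mu_q-p+q})_{1\le p,q\le\ell}$ with $\mu=(1^r)$. By
\eqref{eq-JT}, its determinant is
\[
s_{\lambda/(1^r)}=
\begin{vmatrix} e_{d-j-1-r}&e_{d-j}\\ e_{j-1-r}&e_j\end{vmatrix}.
\]
This gives the terms $0\le r\le\ell$ of the sum, and the terms with $r>\ell$
are zero.
\end{proof}

\subsection{Attaching a row to a tableau}

The next identity is used only in Subsection \ref{sec-P}, and not in the proof
of the main theorem. It comes from the classical device of joining two tableaux
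at a corner \cite[I.5, Example 21]{Mac}.

\begin{lem}\label{lem-row}
For $a\ge0$ and a partition $\nu$ with exactly $j+1\ge1$ parts, we have
\[
\sum_{r=0}^a(-1)^r\,h_{a-r}\,s_{(\nu,1^r)}
=s_{(\nu_1+a,\ldots,\nu_{j+1}+a)/(a^j)}.
\]
\end{lem}

\begin{proof}
Let $D_r$ be the skew diagram obtained from $(\nu,1^r)$ by extending its bottom
row $a-r$ cells to the left. For $r<a$, the product $h_{a-r}s_{(\nu,1^r)}$
enumerates pairs of a weakly increasing row $R$ of length $a-r$ and a
semistandard tableau $T$ of shape $(\nu,1^r)$. Let $u$ be the last entry of $R$
and $v$ the bottom left entry of $T$. Attach $R$ to $T$ with $u$ just left of
$v$ if $u\le v$, and with $u$ just below $v$ if $u>v$. Every semistandard
tableau of shape $D_r$ arises once in the first way, and every one of shape
$D_{r+1}$ arises once in the second. Hence
$h_{a-r}s_{(\nu,1^r)}=s_{D_r}+s_{D_{r+1}}$. Since $D_a=(\nu,1^a)$, the sum
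telescopes to $s_{D_0}$, which is the right-hand side.
\end{proof}

\section{Uniform matroids}\label{sec-uniform}

Write $U_{m,d}$ for the matroid on $\{1,\ldots,m+d\}$ whose bases are all the
$d$-element subsets, with its natural action of $S_{m+d}$. Gedeon, Proudfoot
and Young obtained the following formula.

\begin{thm}[{\cite[Theorem 3.1]{GPY}}]\label{thm-P}
For $m\ge0$ and $d\ge1$,
\[
P_{U_{m,d}}^{S_{m+d}}(t)=V_{(m+d)}+\sum_{j=1}^{\lfloor(d-1)/2\rfloor}t^j
\sum_{x=1}^{\min\{m,d-2j\}}V_{(m+d-2j-x+1,\,x+1,\,2^{j-1})}.
\]
\end{thm}

Our main concern is the theorem of Gao, Xie and Yang.

\begin{thm}[{\cite[Theorem 3.2]{GXY}}]\label{thm-Q}
For $m\ge0$ and $d\ge1$,
\[
Q_{U_{m,d}}^{S_{m+d}}(t)=\sum_{j=0}^{\lfloor(d-1)/2\rfloor}
V_{(m+1,2^j,1^{d-2j-1})}\,t^j,
\]
where a term is read as $0$ if its index is not a partition, that is, if
$m=0<j$.
\end{thm}

We prove Theorem \ref{thm-Q} in Subsection \ref{sec-Q}, and deduce Theorem
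\ref{thm-P} from it in Subsection \ref{sec-P}. Let $\cH_{m,d}(t)$,
$\cP_{m,d}(t)$ and $\cQ_{m,d}(t)$ be the images under $\ch$ of $H_M^W(t)$,
$P_M^W(t)$ and $Q_M^W(t)$ for $M=U_{m,d}$ and $W=S_{m+d}$. In particular,
$\cP_{0,0}(t)=\cQ_{0,0}(t)=1$.

\subsection{Proof of Theorem \ref{thm-Q}}\label{sec-Q}

We first put the characteristic polynomial in a suitable form. Both ingredients
appear in \cite[Lemma 2.1 and the proof of Proposition 3.9]{GPY}.

\begin{lem}\label{lem-H}
For $m\ge0$ and $d\ge1$,
\[
\cH_{m,d}(t)=\sum_{k=0}^{d-1}(-1)^k\,(t^{d-k}-1)\,e_k\,h_{m+d-k}.
\]
\end{lem}

\begin{proof}
The Orlik-Solomon algebra, which lives in degrees $0,\ldots,d$, is the exterior
algebra on $y_1,\ldots,y_{m+d}$ modulo the elements
$\partial(\prod_{c\in C}y_c)$ for circuits $C$. Here $\partial$ is the graded
derivation with $\partial y_c=1$ for all $c$. Circuits have $d+1$ elements, so
the piece of degree $k<d$ is
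$\bigwedge^k\mathbb{C}^{m+d}
=\Ind_{S_k\times S_{m+d-k}}^{S_{m+d}}(\mathrm{sign}\boxtimes\mathrm{triv})$,
with characteristic $e_kh_{m+d-k}$. The map $\partial$ makes the algebra a
complex of representations, which is exact because
$\partial(y_1z)+y_1\partial z=z$. Hence $\cH_{m,d}(1)=0$, and
$\cH_{m,d}(t)=\cH_{m,d}(t)-\cH_{m,d}(1)$. The piece of degree $d$ drops out of
this difference, leaving the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Q}]
We use induction on $d$, for all $m\ge0$ at once. The proper flats of $U_{m,d}$
are the subsets of size $i<d$. Those of size $i$ form one orbit, with
stabilizer $S_i\times S_{m+d-i}$, restriction $U_{0,i}$ and contraction
$U_{m,d-i}$. We have $\cQ_{0,i}(t)=e_i$, by definition for $i=0$ and by the
induction hypothesis for $0<i<d$. In \eqref{eq-defQ}, move the term of the top
flat to the left. Then \eqref{eq-ind} and Lemma \ref{lem-H} give
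\begin{align*}
\cQ_{m,d}(t)-t^d\cQ_{m,d}(t^{-1})
&=\sum_{i=0}^{d-1}(-1)^{d-i}\,t^i\,e_i\,\cH_{m,d-i}(t)\\
&=\sum_{\substack{i,k,r\ge0\\ i+k+r=d-1}}
(-1)^r\,(t^i-t^{d-k})\,e_i\,e_k\,h_{m+1+r}.
\end{align*}
By the degree bound, $\cQ_{m,d}(t)$ has only terms of degree less than $d/2$,
and $t^d\cQ_{m,d}(t^{-1})$ has only terms of degree greater than $d/2$. On the
right, $t^j$ arises from $i=j$ and from $k=d-j$. So for $0\le j<d/2$,
\[
[t^j]\,\cQ_{m,d}(t)=\sum_{r\ge0}(-1)^r\,h_{m+1+r}\,
\big(e_j\,e_{d-j-1-r}-e_{d-j}\,e_{j-1-r}\big),
\]
which is $s_{(m+1,2^j,1^{d-2j-1})}$ by Lemma \ref{lem-det}.
\end{proof}

\subsection{The equivariant Kazhdan-Lusztig polynomials}\label{sec-P}

The idea of computing $P_M^W(t)$ from Theorem \ref{thm-Q} and \eqref{eq-PQ} is
due to Gao, Xie and Yang. They obtained Theorem \ref{thm-P} in this way, and
then used the Littlewood-Richardson rule to get the following equivariant
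version of a formula of Lee, Nasr and Radcliffe \cite{LNR}. Lemma \ref{lem-row}
lets us take the two results in the opposite order.

\begin{thm}[{\cite[Theorem 3.7]{GXY}}]\label{thm-skew}
For $m,d\ge1$,
\[
P_{U_{m,d}}^{S_{m+d}}(t)=\sum_{j=0}^{\lfloor(d-1)/2\rfloor}
V_{(m+d-2j,\,(d-2j+1)^j)/((d-2j-1)^j)}\,t^j.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm-skew} and \ref{thm-P}]
With the description of the flats given above, \eqref{eq-PQ} becomes
\[
\cP_{m,d}(t)=\sum_{i=0}^{d-1}(-1)^{d-1-i}\,\cP_{0,i}(t)\,\cQ_{m,d-i}(t).
\]
For $m=0$ we have $\cQ_{0,d-i}(t)=e_{d-i}$. Comparison with the relation
$\sum_{i=0}^d(-1)^ih_ie_{d-i}=0$ shows by induction that $\cP_{0,d}(t)=h_d$.
This is Theorem \ref{thm-P} for $m=0$.

Now let $m\ge1$. The displayed sum has degree less than $d/2$. Fix
$0\le j<d/2$, and put $\nu=(m+1,2^j)$ and $a=d-2j-1$. By Theorem \ref{thm-Q},
only the terms with $i\le a$ contribute to the coefficient of $t^j$. Setting
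$r=a-i$ and applying Lemma \ref{lem-row}, we obtain
\begin{equation}\label{eq-Pcoef}
[t^j]\,\cP_{m,d}(t)=\sum_{r=0}^a(-1)^r\,h_{a-r}\,s_{(\nu,1^r)}
=s_{(m+1+a,\,(a+2)^j)/(a^j)}.
\end{equation}
This proves Theorem \ref{thm-skew}, and for $j=0$ it gives $s_{(m+d)}$.

It remains to expand \eqref{eq-Pcoef} in Schur functions when $j\ge1$. The
Pieri rule \cite[I, (5.16)]{Mac} says that $h_bs_\lambda$ is the sum of the
$s_\tau$ for which $\tau/\lambda$ is a horizontal strip of size $b$. By
\eqref{eq-JT}, the skew Schur function in \eqref{eq-Pcoef} is a linear
combination of products of $j+1$ complete symmetric functions. It therefore
involves only $s_\tau$ with at most $j+1$ rows. No such $s_\tau$ occurs in a
summand with $r\ge1$. Hence \eqref{eq-Pcoef} is the sum of those $s_\tau$ in
$h_as_\nu$ that have at most $j+1$ rows. For these, the strip $\tau/\nu$ lies
in the first two rows. If it has $x-1$ cells in the second row, then
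\[
\tau=(m+d-2j-x+1,\,x+1,\,2^{j-1}),
\]
and the possible values of $x$ are those with $0\le x-1\le\min\{m-1,a\}$. This
proves Theorem \ref{thm-P}.
\end{proof}

\end{document}
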